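\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\qedsymb}{{\em Q.E.D.}}
\def\ad{{\mathrm{ad}}}
\def\Ad{{\mathrm{Ad}}}
\def\End{{\mathrm{End}}}
\def\ri{{\mathrm{i}}}
\def\G{{\cal G}}
\def\K{{\cal K}}
\def\M{{\cal M}}
\def\cO{{\cal O}}
\def\cT{{\cal T}}
\def\cK{{\check{\cal K}}}

\begin{document}

\begin{center}
{\Large\bf A short derivation of spin Calogero models\\[2pt]
from dynamical $r$-matrices and geodesic motion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er and Pusztai showed that a non-degeneracy condition singles out the
Alekseev-Meinrenken dynamical $r$-matrices, and that the associated spin Calogero
models are projections and Hamiltonian reductions of geodesic motion on a Lie group.
We derive these results, in their original generality, from two elementary identities.
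The first expresses the algebraic part of the dynamical Yang-Baxter equation as the
difference of two pull-backs of the Cartan three-form, and the classification can be
read off from it. The second says that the Lax operator is the geodesic momentum written
in polar coordinates. It gives the momentum map, the reduced Poisson brackets and the Lax
form of Hamilton's equations for all spin orbits at once, with no $r$-matrix calculation.
\end{abstract}

\section{Introduction}

The many body systems of Calogero, Sutherland and Moser \cite{Cal,Sut,Mos} and their
spin extensions \cite{GH} can be approached from two sides. One may project free motion
from a larger space \cite{OP,KKS,Res}. Alternatively, one may start from a solution of the
classical dynamical Yang-Baxter equation (CDYBE) \cite{EV} and build a Lax operator from it,
as Li and Xu \cite{LiXu,Li} did following Avan, Babelon and Billey \cite{ABB}.

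Feh\'er and Pusztai \cite{FP} proved that the two approaches agree for a large family of
models. Their result has three parts.
\begin{itemize}
\item[(A)] The non-degenerate quasi-triangular solutions of the CDYBE on an Abelian
self-dual subalgebra are the $r$-matrices that Alekseev and Meinrenken \cite{AM} attached
to automorphisms (\cite{FP}, Proposition A.2 and Corollary A.3).
\item[(B)] The corresponding Lax equation is a projection of the geodesic equation on a
Lie group $G$ (\cite{FP}, Proposition 2).
\item[(C)] For compact simple $G$, the phase space of the model is a reduction of an open
part of $T^*G$ by twisted conjugations (\cite{FP}, Proposition 3).
\end{itemize}

In \cite{FP}, (A) rests on converting the whole CDYBE into a five-term equation for the
Cayley transform of the $r$-matrix. The Lax equation of (B) is tied to the Hamiltonian
model by the Li-Xu formula for the Poisson brackets of the Lax operator, which depends on
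the CDYBE. Part (C) is proved by solving the momentum constraint on a gauge slice taken
from the classification of twisted conjugacy classes. The later treatments
\cite{FPpolar,FPrev} keep the gauge slice argument, while Hochgerner \cite{Hoch} uses the
general theory of singular cotangent bundle reduction and relates the $r$-matrix to the
mechanical connection.

The aim of this paper is to prove (A), (B) and (C) without the transformed CDYBE, the
Li-Xu formula or the classification of twisted conjugacy classes. The proofs rest on the
identities (\ref{cubic}) and (\ref{key}). Besides textbook material, we quote only the
classical fact that an automorphism of a compact semisimple Lie algebra fixes a regular
element.

Both identities have antecedents. For constant $R$, the first one restates the familiar
description of $r$-matrices by the subalgebras
$\{((R+\frac12)X,(R-\frac12)X)\}$ of a double \cite{STS}. Liu and Xu \cite{LiuXu} extended
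that description to dynamical $r$-matrices of simple Lie algebras by means of Dirac
structures. The use of the Cayley transform comes from \cite{BD,Sch,LiuXu,FP}. The second
identity is an instance of the classical method of point transformations, which
Khvedelidze and Mladenov \cite{KM} applied, in Euler angles, to spin Calogero models
arising from $GL(n,\mathbb{R})$.

Section 2 fixes the notation. Part (A) is proved in Section 3, part (B) in Section 4 and
part (C) in Section 5. Section 6 compares the argument with the original one, and
Appendix A contains a lemma on isotropy groups.

\section{The $r$-matrices and their spin Calogero models}

We first collect the definitions, using the conventions of \cite{FP}. Let $\G$ be a finite
dimensional real or complex Lie algebra with a non-degenerate invariant symmetric form
$\langle\ ,\ \rangle$. Maps are smooth or holomorphic accordingly. Let $\K$ be an Abelian
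subalgebra on which the form is non-degenerate, write $X=X_\K+X_\perp$ for the splitting
$\G=\K+\K^\perp$, and fix a non-empty open set $\cK\subset\K$.

For a map $R\colon\cK\to\End(\G)$ put $R_\pm:=R\pm\frac12$. We call $R$ {\em admissible}
if each $R(q)$ is antisymmetric, commutes with $\ad_T$ for all $T\in\K$, preserves $\K$
(hence $\K^\perp$), and is non-degenerate in the sense that $R_-(q)$ is invertible on
$\K^\perp$. Antisymmetry means that the transposes satisfy
\be
R_\pm^t=-R_\mp ,
\label{transp}\ee
so $R_+$ is invertible on $\K^\perp$ as well. The symbols $R_\pm^{-1}$ always denote the
inverses on $\K^\perp$. The quasi-triangular CDYBE requires the vanishing of
\be
\begin{split}
E(X,Y):={}&\tfrac14[X,Y]+[RX,RY]-R([X,RY]+[RX,Y])\\
&+\langle X,(\nabla R)Y\rangle+(\nabla_{Y_\K}R)X-(\nabla_{X_\K}R)Y
\end{split}
\label{CDYBE}\ee
for all $X,Y\in\G$. Here $\nabla_T$ is the derivative along $T\in\K$, and
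$\langle X,(\nabla R)Y\rangle\in\K$ is the gradient of $q\mapsto\langle X,R(q)Y\rangle$.

Let $\theta$ be an orthogonal automorphism of $\G$ that fixes $\K$ pointwise, and suppose
that $C(q):=\theta e^{\ad_q}$ has no non-zero fixed vector in $\K^\perp$ for $q\in\cK$. The
Alekseev-Meinrenken $r$-matrix $R=R^\theta$ is zero on $\K$ and equals
$\frac12(C+1)(C-1)^{-1}$ on $\K^\perp$. Thus
\be
R_-^{-1}=C-1,\qquad R_+^{-1}=1-C^{-1}\qquad\hbox{on }\K^\perp .
\label{AM}\ee
It is admissible, because $C$ is orthogonal and commutes with $\ad_T$ for $T\in\K$.

The spin Calogero model of $R=R^\theta$ starts from
\be
\M:=T^*\cK\times\G^*\simeq\cK\times\K\times\G=\{(q,p,\xi)\},
\ee
with the brackets $\{q^i,p_j\}=\delta^i_j$ and
$\{\langle\xi,X\rangle,\langle\xi,Y\rangle\}=\langle\xi,[X,Y]\rangle$, and the functions
\be
L:=p-R_+(q)\xi,\qquad H:=\tfrac12\langle L,L\rangle .
\label{L}\ee
One restricts to $\M_0:=\{\xi_\K=0\}$ and divides by the group $K$ of gauge transformations
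$\xi\mapsto e^{\ad_\kappa}\xi$, $\kappa\in\K$, which is generated by $\xi_\K$. These
transformations send $L$ to $e^{\ad_\kappa}L$. For fixed $q$ the map $(p,\xi)\mapsto L$ is a
linear bijection $\K\times\K^\perp\to\G$, so {\em $(q,L)$ are global coordinates on $\M_0$}.
By the Lax equation we mean the following system on $\M_0$:
\be
\dot q=p,\qquad \dot L=[RL,L].
\label{Lax}\ee
Proposition 4 will show that it is Hamilton's equation for $H$.

\section{Characterization of the non-degenerate $r$-matrices}

In this section we solve the CDYBE by regarding it as an equation for a three-form. Let
$\eta(X,Y,Z):=\langle[X,Y],Z\rangle$ be the Cartan form. For antisymmetric $R$ we have
\be
\begin{split}
\langle E(X,Y),Z\rangle={}&\eta(R_+X,R_+Y,R_+Z)-\eta(R_-X,R_-Y,R_-Z)\\
&+\sum_{\mathrm{cyc}}\langle X,(\nabla_{Z_\K}R)Y\rangle ,
\end{split}
\label{cubic}\ee
where the sum is over the cyclic permutations of $X,Y,Z$. Indeed, only the terms of odd
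degree in $\pm\frac12$ survive in the difference, and they add up to
\[
\tfrac14\eta(X,Y,Z)+\eta(RX,RY,Z)+\eta(X,RY,RZ)+\eta(RX,Y,RZ).
\]
This is the first line of (\ref{CDYBE}) paired with $Z$. The second line gives the cyclic sum.

\medskip\noindent
{\bf Proposition 1.} {\em Let $\cK$ be connected. An admissible map $R$ solves the CDYBE if
and only if the two-form $\sigma_q(T,T'):=\langle T,R(q)T'\rangle$ on $\cK$ is closed and
$R=R^\theta$ on $\K^\perp$ for some $\theta$ as in Section 2. In particular, the admissible
solutions that vanish on $\K$ are exactly the maps $R^\theta$.}

\medskip\noindent
{\bf Proof.} Define $C(q)$ to be the identity on $\K$ and $R_+R_-^{-1}=1+R_-^{-1}$ on
$\K^\perp$. It is orthogonal by (\ref{transp}), and it commutes with $\ad_T$ for $T\in\K$.
The right side of (\ref{cubic}) is alternating. We may therefore take each argument in $\K$
or in $\K^\perp$, and only the number of arguments in $\K$ matters.

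If at least two arguments lie in $\K$, both $\eta$-terms vanish since $\K$ is Abelian. The
cyclic sum is zero for exactly two such arguments, and it is $d\sigma(X,Y,Z)$ for three.

Let $X,Y\in\K^\perp$ and $Z=T\in\K$. For any $S\in\K$, (\ref{transp}) gives
\[
\eta(R_\pm X,R_\pm Y,S)=-\langle R_\pm X,\ad_SR_\pm Y\rangle
=\langle X,\ad_SR_+R_-Y\rangle .
\]
Put $S=R_\pm T$ and subtract. As $R_+T-R_-T=T$, the equation becomes
$\nabla_TR=-\ad_TR_+R_-$ on $\K^\perp$. Since $\nabla_TC=-R_-^{-1}(\nabla_TR)R_-^{-1}$ there,
it is equivalent to $\nabla_TC=\ad_TC$. This says that $\theta:=C(q)e^{-\ad_q}$ is constant.

Let all three arguments lie in $\K^\perp$. After substituting $R_-^{-1}X$, $R_-^{-1}Y$,
$R_-^{-1}Z$ for them, the equation reads
\[
\eta(CX,CY,CZ)=\eta(X,Y,Z).
\]
This equality is automatic when an argument $T$ lies in $\K$, because
$\eta(T,X,Y)=\langle\ad_TX,Y\rangle$. So the equation says that the orthogonal map $C(q)$
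preserves $\eta$, that is, it is an automorphism of $\G$. Equivalently, $\theta$ is an
automorphism. \qedsymb

\medskip\noindent
{\bf Corollary 2.} {\em Let $\K$ be a Cartan subalgebra of a compact simple $\G$, and let
$\cK$ be connected. An antisymmetric map $R$ commuting with all $\ad_T$, $T\in\K$, solves the
CDYBE if and only if $\sigma$ is closed and $R(q)=\frac12\coth(\frac12\ad_{q+v})$ on
$\K^\perp$. Here $v\in\K$ is a constant such that $\alpha(q+v)\notin2\pi\ri\mathbb{Z}$ for
all roots $\alpha$ and all $q\in\cK$.}

\medskip
Indeed, $R(q)$ preserves $\K$, which is the joint kernel of the $\ad_T$. It has no
eigenvalue $\frac12$, since the form is definite. Hence $R$ is admissible. An automorphism
fixing $\K$ pointwise multiplies each simple root vector by a phase, so it equals
$e^{\ad_v}$ for some $v\in\K$.

\section{The Lax equation as a projected geodesic equation}

From now on $R=R^\theta$. Let $G$ be a connected Lie group with Lie algebra $\G$ on which
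$\theta$ lifts to an automorphism $\Theta$; the simply connected group always qualifies. We
use matrix notation and write $k\cdot g:=\Theta^{-1}(k)gk^{-1}$ for twisted conjugation.
Consider the polar parametrization
\be
g=\rho\cdot e^q,\qquad(\rho,q)\in G\times\cK .
\label{polar}\ee
With $m:=\rho^{-1}d\rho$, the Leibniz rule and (\ref{AM}) give
\be
g^{-1}dg=\Ad_\rho\bigl(C^{-1}m+dq-m\bigr)=\Ad_\rho\bigl(dq-R_+^{-1}m_\perp\bigr).
\label{dg}\ee
Hence (\ref{polar}) is a submersion onto an open set $\check G\subset G$. A geodesic is a
curve along which $g^{-1}\dot g$ is constant.

\medskip\noindent
{\bf Proposition 3.} {\em Let $g(t)=\rho(t)\cdot e^{q(t)}$ be a geodesic, and put
$M:=\rho^{-1}\dot\rho$, $p:=\dot q$ and $\xi:=R_+^{-2}M_\perp$. Then $(q,p,\xi)$ solves
(\ref{Lax}) after a time dependent gauge transformation, so its gauge invariant functions
evolve according to (\ref{Lax}). Every solution of (\ref{Lax}) arises in this way.}

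\medskip\noindent
{\bf Proof.} Replacing $\rho$ by $\rho e^{\kappa}$ with $\kappa(t)\in\K$ leaves $g$
unchanged, sends $\xi$ to $e^{-\ad_\kappa}\xi$ and adds $\dot\kappa$ to $M_\K$. So we may
assume that $M_\K=-\frac12p$, which means $M=-R_+L$. By (\ref{dg}) we have
$g^{-1}\dot g=\Ad_\rho L$. This is constant if and only if $\dot L=[L,M]=[RL,L]$.
Conversely, given a solution of (\ref{Lax}), define $\rho$ by $\rho^{-1}\dot\rho=-R_+L$ and
apply the same equivalence. \qedsymb

\section{Reduction of $T^*G$ by a point transformation}

We now show that (\ref{L}) is the transformation law of the momenta under (\ref{polar}).
Write $T^*G\simeq G\times\G=\{(g,J)\}$, with canonical one-form
$\lambda=\langle J,dg\,g^{-1}\rangle$. The kinetic energy $\frac12\langle J,J\rangle$
generates the geodesic flow $\dot g=Jg$, $\dot J=0$. Twisted conjugation lifts to
$k\cdot(g,J)=(k\cdot g,\Ad_{\Theta^{-1}(k)}J)$. As for any cotangent lift, its momentum map
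$\psi$ is obtained by evaluating $\lambda$ on the infinitesimal generators.

For $x=(q,p,\xi)\in\M_0$ define
\be
\Phi\colon G\times\M_0\to T^*\check G,\qquad
\Phi(\rho,x):=\bigl(\rho\cdot e^q,\ \theta^{-1}\Ad_\rho L(x)\bigr).
\ee
This map covers (\ref{polar}) and is a linear bijection on each fibre, so it is a surjective
submersion. For $k\in G$ and $\kappa\in\K$ it satisfies
\be
\Phi(k\rho,x)=k\cdot\Phi(\rho,x),\qquad
\Phi(\rho e^\kappa,q,p,\xi)=\Phi(\rho,q,p,e^{\ad_\kappa}\xi).
\label{equiv}\ee
Since $\theta\,\Ad_g\Ad_\rho=\Ad_\rho\,C$, formula (\ref{dg}) yields
$\theta(dg\,g^{-1})=\Ad_\rho(dq-R_-^{-1}m_\perp)$. By (\ref{transp}) we obtain our second
identity,
\be
\Phi^*\lambda=\bigl\langle p-R_+\xi,\ dq-R_-^{-1}m_\perp\bigr\rangle
=\langle p,dq\rangle-\langle\xi,\rho^{-1}d\rho\rangle .
\label{key}\ee

The last expression is the canonical one-form $\Lambda$ of
$T^*(G\times\cK)\simeq G\times\M$. We recall the standard form of Hamilton's equations on
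this space (\cite{MR}, Chapter 13). For a function $f$ on $\M$, the vector field $V_f$ on
$G\times\M$ defined by $d\Lambda(V_f,\cdot)=-df$ projects to the Hamiltonian vector field of
$f$ on $\M$, and its $G$-component is
\be
\rho^{-1}\dot\rho=-\partial f/\partial\xi .
\label{rho}\ee

If $F$ is a $G$-invariant function on $T^*\check G$, then $F\circ\Phi$ is a gauge invariant
function on $\M_0$ by (\ref{equiv}). We say that a gauge invariant function $f$ on $\M$
{\em represents} $F$ if it extends $F\circ\Phi$. One such extension is the one independent
of $\xi_\K$.

\medskip\noindent
{\bf Proposition 4.} {\em For any $G$ and $\Theta$ as in Section 4 the following hold.
\begin{itemize}
\item[(i)] $\psi\circ\Phi=-\Ad_\rho\,\xi$.
\item[(ii)] If $f$ represents $F$, then $\Phi$ maps $V_f$ to the Hamiltonian vector field of
$F$. If also $f'$ represents $F'$, then $\{f',f\}$ represents $\{F',F\}$.
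\item[(iii)] $H$ represents the kinetic energy, and its Hamilton equation on $\M_0$ is
(\ref{Lax}).
\end{itemize}}

\noindent
{\bf Proof.} For (i), evaluate (\ref{key}) on the generator of $\rho\mapsto e^{tX}\rho$.

For (ii), note that $V_f$ is tangent to $G\times\M_0$, since gauge invariance means
$\{\xi_\K,f\}=0$. For every vector $w$ tangent to $G\times\M_0$, (\ref{key}) gives
\[
d\lambda(\Phi_*V_f,\Phi_*w)=d\Lambda(V_f,w)=-df(w)=-dF(\Phi_*w).
\]
As $\Phi_*$ is onto, this proves the first claim. Applying the vector field to $F'$ gives
the second.

For (iii), clearly $\langle J,J\rangle\circ\Phi=\langle L,L\rangle$. By (ii),
$\Ad_\rho L=\theta J$ is constant along the flow of $V_H$. By (\ref{transp}) we have
$\partial H/\partial\xi=R_-L$, so (\ref{rho}) gives
\[
\dot L=[L,\rho^{-1}\dot\rho]=[RL,L],\qquad \dot q=\partial H/\partial p=p .
\]
These equations determine the flow, because $(q,L)$ are coordinates on $\M_0$. \qedsymb

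\medskip
It remains to pass to the quotients. For a coadjoint orbit $\cO\subset\G$ with its
symplectic form $\omega^\cO$, let $\tilde\psi(g,J,\xi):=\psi(g,J)+\xi$ be the momentum map
of the diagonal action on $T^*\check G\times\cO$.

\medskip\noindent
{\bf Proposition 5.} {\em Let $\Theta$ be an automorphism of a compact, connected simple Lie
group $G$, and let $\K$ be a Cartan subalgebra of the fixed point algebra of $\theta$. Let
$\cK\subset\K$ be an open set on which $(C(q)-1)|_{\K^\perp}$ is invertible and whose points
label distinct twisted conjugacy classes $G\cdot e^q$. Then $\Phi$ induces a bijection
$\M_0/K\to T^*\check G/G$ that identifies the Poisson algebras of smooth invariant
functions. For every $\cO$ it restricts to an isomorphism of reduced phase spaces
\be
T^*\cK\times(\cO\cap\K^\perp)/K\ \simeq\ (T^*\check G\times\cO)_{\tilde\psi=0}/G ,
\label{red}\ee
under which $H$ corresponds to the kinetic energy.}

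\medskip\noindent
{\bf Proof.} The scalar product is a multiple of the Killing form, so the assumptions of
Section 2 hold. The induced map is onto since $\Phi$ is. Suppose that
$k\cdot\Phi(e,x)=\Phi(e,x')$. Then $q'=q$, $k\cdot e^q=e^q$ and $L(x')=\Ad_kL(x)$. By
Lemma A.1, $\Ad_k=e^{\ad_\kappa}$ with $\kappa\in\K$, so $x$ and $x'$ are gauge equivalent.
This proves bijectivity. Consequently a smooth gauge invariant function is constant on the
fibres of the submersion $\Phi$, and it descends to a smooth invariant function on
$T^*\check G$. The brackets and the Hamiltonians agree by Proposition 4.

The right side of (\ref{red}) is $\psi^{-1}(-\cO)/G$, which by Proposition 4(i) corresponds
to the condition $\xi\in\cO$. The resulting bijection (\ref{red}) is induced by the embedding
\[
T^*\cK\times\cO\to T^*\check G\times\cO,\qquad
(q,p,\xi)\mapsto\bigl(\Phi(e,q,p,\xi_\perp),\xi\bigr).
\]
By (\ref{key}), this embedding pulls $d\lambda+\omega^\cO$ back to
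$d\langle p,dq\rangle+\omega^\cO$. Hence the reduced symplectic forms agree as well.
\qedsymb

\medskip
In \cite{FP} the classes are said to be represented by $e^q$, with $q\mapsto e^q$ injective.
This has to be read as injectivity into the set of classes, which holds for the alcove
intended there and is the form we have stated. It cannot be weakened. If
$k\cdot e^q=e^{q'}$ with $q\neq q'$, then $k$ maps the cotangent fibre over $e^q$ onto the
one over $e^{q'}$, and the left side of (\ref{red}) counts the same orbits twice. An example
with injective exponential map is $G=SU(2)$, $\Theta=\mathrm{id}$,
$\cK=\{\mathrm{diag}(\ri s,-\ri s)\mid 0<|s|<\pi\}$.

\section{Discussion}

Proposition 1 with Corollary 2 proves (A), Proposition 3 proves (B), and Proposition 5
proves (C).

For (A), identity (\ref{cubic}) makes it unnecessary to rewrite the CDYBE in terms of the
Cayley transform (Lemma A.1 of \cite{FP}) and then to extract the automorphism property from
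the components of the new equation. That property is one component of (\ref{cubic}), and the
exponential dependence on $q$ is another. Each step is an equivalence, so the theorem of
\cite{AM} that $R^\theta$ solves the CDYBE is also obtained, for Abelian $\K$.

For the dynamics, formula (\ref{dg}) is taken from \cite{FP}, and Proposition 3 is their
already short calculation done in a gauge that produces the Lax equation exactly. The
restriction of $\Phi$ to $\rho=e$ is their gauge slice. The saving comes from keeping $\rho$
as a variable. Then (\ref{key}) replaces the separate determination of the momentum map,
the solution of the constraint, the reduced symplectic form and the Poisson brackets of $L$.
In particular, Sections 4 and 5 never use the CDYBE. Working with invariant functions also
covers the singular points of the quotients, which were set aside in \cite{FP}.

The higher Hamiltonians need no further work. For an $\Ad$-invariant function $h$ on $\G$,
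the function $h(L)$ represents $h(\theta J)$, whose flow leaves $J$ constant. Hence the
functions $h(L)$ Poisson commute on $\M_0$, and the proof of Proposition 4(iii) gives their
Lax equations $\dot L=[R\,\nabla h(L),L]$.

\appendix
\section{On the residual gauge transformations}

Here we verify the property of the isotropy groups used in Proposition 5; the corresponding
step in \cite{FP} is left to inspection. The group $G$ need not be simply connected. Recall
that an element of a compact Lie algebra is regular if its centralizer is a Cartan
subalgebra. We use two classical facts.
\begin{itemize}
\item[(a)] Every automorphism of a compact semisimple Lie algebra fixes a regular element.
This is a case of the theorem of Gantmacher and Borel-Mostow on semisimple automorphisms
\cite{BM}.
\item[(b)] In a compact connected Lie group, the centralizer of a regular element of the Lie
algebra is a maximal torus (\cite{Knapp}, Chapter IV).
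\end{itemize}

\noindent
{\bf Lemma A.1.} {\em Under the assumptions of Proposition 5, if $q\in\cK$ and
$k\cdot e^q=e^q$, then $\Ad_k=e^{\ad_\kappa}$ for some $\kappa\in\K$.}

\medskip\noindent
{\bf Proof.} We have $k=\Theta(e^qke^{-q})$. Thus $\Ad_k$ commutes with $C=C(q)$ and
preserves its fixed space, which is $\K$. For $T\in\K$ it follows that
$k\cdot e^{q+T}=e^{q+\Ad_kT}$. Both exponents lie in $\cK$ when $T$ is small, so they are
equal. Hence $\Ad_k$ fixes $\K$ pointwise.

By (a), applied to $C$, there is a regular element $T_0$ of $\G$ in $\K$. By (b), $k=e^v$ with
$v$ in the Cartan subalgebra $\cT$ that contains $T_0$. Since $C$ fixes $T_0$, it preserves
$\cT$ and permutes the simple roots $\alpha$ of the chamber of $T_0$. Since $C$ commutes with
$\Ad_k$, the phases $e^{\alpha(v)}$ are constant on the orbits of this permutation. Define
$\kappa\in\cT$ by requiring $\alpha(\kappa)\in\ri(-\pi,\pi]$ and
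$e^{\alpha(\kappa)}=e^{\alpha(v)}$ for every simple root. Then $e^{\ad_\kappa}=\Ad_k$ and
$C\kappa=\kappa$, so $\kappa\in\K$. \qedsymb

\end{document}
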